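\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem*{MAIN}{Theorem~\ref{main}}
\numberwithin{equation}{section}

\title[The $\mathfrak{sl}_3$ tail identity via Durfee rectangles]{The $\mathfrak{sl}_3$ tail identity for the $(2,2m)$-torus link via Durfee rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tail of the one-row colored $\mathfrak{sl}_3$ Jones polynomials of the $(2,2m)$-torus link can be written as a single sum and as an $m$-fold sum.
Yuasa proved that the two $q$-series are equal by using the skein theory of $A_2$ webs.
We give a short, self-contained proof of this identity for every $m\geq1$.
One telescoping sum, used twice, splits the $m$-fold sum into multiples of series that count all partitions.
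The multipliers are the terms of the single sum.
\end{abstract}

\maketitle

\section{Introduction}
The Andrews-Gordon identities~\cite{Andrews74} extend the Rogers-Ramanujan identities to sums over chains of integers.
Such sums occur in knot theory as tails, which record the stable coefficients of colored Jones polynomials.
Armond and Dasbach~\cite{ArmondDasbach} recovered Andrews-Gordon identities from the $(2,2m+1)$-torus knots, and Hajij~\cite{Hajij} obtained false theta analogues from the $(2,2m)$-torus links $T(2,2m)$.
Passing from $\mathfrak{sl}_2$ to $\mathfrak{sl}_3$, Yuasa found the identity that concerns us here.
We write $(a;q)_k=\prod_{l=0}^{k-1}(1-aq^l)$ and $(q)_k=(q;q)_k$.

\begin{MAIN}[{Yuasa~\cite[Theorem~4.3]{YuasaTail}}]
For every integer $m\geq1$,
\begin{multline*}
\sum_{i=0}^\infty q^{-2i}q^{m(i^2+2i)}\frac{(1-q^{i+1})^3(1+q^{i+1})}{1-q}\\
=(q)_\infty\sum_{0\leq k_m\leq\dots\leq k_1}
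\frac{q^{-2k_m}q^{\sum_{j=1}^m(k_j^2+2k_j)}}{(q)_{k_m}^2(q)_{k_1-k_2}\cdots(q)_{k_{m-1}-k_m}}.
\end{multline*}
\end{MAIN}

We have corrected the misprint $k_i$ for $k_j$ in the last exponent.
Yuasa's proof computes the colored Jones polynomial in two ways and takes the limit of each formula.
It uses $A_2$ clasps, the full twist and bubble expansion formulas of~\cite{YuasaBridge}, and a recoupling theory for trivalent graphs.

The standard $q$-series method for identities of this shape is the Bailey chain.
Gukov, Nawata, Saberi, Sto\v{s}i\'c and Su{\l}kowski~\cite[Appendix~B]{GNSSS} applied it to colored superpolynomials of the same links.
We recall it only for comparison.

\begin{THM}[{The Bailey chain~\cite[Theorem~1]{Andrews84}}]\label{chain}
Let $(\alpha_k,\beta_k)$ be a Bailey pair relative to $a$, that is,
$\beta_k=\sum_{i=0}^k\alpha_i/\bigl((q)_{k-i}(aq;q)_{k+i}\bigr)$ for all $k\geq0$.
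Then, subject to convergence,
\[
\frac{1}{(aq;q)_\infty}\sum_{i=0}^\infty a^{mi}q^{mi^2}\alpha_i
=\sum_{0\leq k_m\leq\dots\leq k_1}
\frac{a^{k_1+\dots+k_m}q^{k_1^2+\dots+k_m^2}\,\beta_{k_m}}{(q)_{k_1-k_2}\cdots(q)_{k_{m-1}-k_m}}.
\]
\end{THM}

Yuasa's identity can be deduced from the case $a=q^2$, $\beta_k=q^{-2k}/(q)_k^2$.
Written out in the usual way, this deduction has three parts.
One proves Bailey's lemma from the $q$-Pfaff-Saalsch\"utz sum or a limiting case of it.
One iterates the lemma and takes a limit to reach Theorem~\ref{chain}.
Finally, one determines $\alpha_k$, either by Bailey inversion and a further summation, or from the unit Bailey pair and a different specialization of the lemma.

Our proof needs no skein theory, no basic hypergeometric summation theorem, no inversion and no induction on $m$.
The coefficients on the left-hand side come out of a telescoping sum and a finite geometric series, so they need not be known in advance.
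The remaining $m$-fold sums are evaluated in one step by counting partitions.

The ingredients have earlier sources.
Lemma~\ref{durfee} is Andrews' dissection of a partition into successive Durfee rectangles~\cite{Andrews79}.
Lemma~\ref{telescope} is equivalent to a limiting case of a lemma of Lovejoy~\cite[(2.4), (2.5)]{Lovejoy}; for closely related telescoping arguments see Dousse, Jouhet and Konan~\cite[Section~1]{DJK} and Guo and Wang~\cite[Lemma~2.1]{GuoWang}.
Expanding the innermost factor and exchanging the sums is Bailey's idea~\cite{Bailey}, and equation~\eqref{expansion} below exhibits the Bailey pair mentioned above.
Our contribution is to observe that the two elementary lemmas suffice for Yuasa's identity.

Section~2 proves both lemmas from scratch, and section~3 derives the identity from them.

\section{Partitions and two formulas}
We work with formal Laurent series in $q$.
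A \emph{partition} is a non-increasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers, almost all zero.
It is counted with weight $q^{\lambda_1+\lambda_2+\cdots}$.
The partitions with at most $a$ non-zero terms, each at most $b$, have the generating function
\begin{equation}\label{box}
P(a,b)=\frac{(q)_{a+b}}{(q)_a(q)_b}
\end{equation}
(see~\cite[Theorem~3.1]{Andrews76}).
Indeed, both sides equal $1$ when $ab=0$, and otherwise satisfy $P(a,b)=P(a-1,b)+q^aP(a,b-1)$.
Dropping one of the two bounds gives $P(a,\infty)=1/(q)_a$ and $P(\infty,b)=1/(q)_b$.
Dropping both gives $1/(q)_\infty$.

\begin{LEM}[Successive Durfee rectangles]\label{durfee}
For integers $m\geq1$ and $d\geq0$,
\[
\sum_{0\leq n_m\leq\dots\leq n_1}
\frac{q^{\sum_{j=1}^m n_j(n_j+d)}}{(q)_{n_1-n_2}\cdots(q)_{n_{m-1}-n_m}(q)_{n_m}(q)_{n_m+d}}
=\frac{1}{(q)_\infty}.
\]
\end{LEM}

\begin{proof}
From the start of a partition, cut off $m$ consecutive blocks of lengths $n_1,\dots,n_m\geq0$.
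Choose each $n_j$ in turn as large as possible, subject to every term of the $j$-th block being at least $n_j+d$.
The maximality of $n_j$ says exactly that every term after this block is at most $n_j+d$.
Hence $n_1\geq\dots\geq n_m$, and the partitions with given $n_1,\dots,n_m$ are precisely the concatenations of the following non-increasing sequences, chosen independently:
\begin{itemize}
\item $n_1$ terms, each at least $n_1+d$;
\item for $j=2,\dots,m$, a block of $n_j$ terms in the interval $[n_j+d,\,n_{j-1}+d]$;
\item a partition whose terms are at most $n_m+d$.
\end{itemize}
Subtracting $n_j+d$ from each term of the $j$-th block, we see that these partitions have the generating function
\[
q^{\sum_{j=1}^m n_j(n_j+d)}\cdot\frac{1}{(q)_{n_1}}\cdot
\prod_{j=2}^m\frac{(q)_{n_{j-1}}}{(q)_{n_j}(q)_{n_{j-1}-n_j}}\cdot\frac{1}{(q)_{n_m+d}}
\]
by~\eqref{box}.
After cancellation this is the summand in the lemma.
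The sum therefore counts every partition once.
\end{proof}

\begin{LEM}[A telescoping sum]\label{telescope}
For integers $0\leq s\leq k$ and $d\geq1$,
\[
\frac{q^{-k}}{(q)_{k-s}(q)_{k+s+d-1}}
=\sum_{i=s}^k\frac{q^{-i}-q^{i+d}}{(q)_{k-i}(q)_{k+i+d}}.
\]
\end{LEM}

\begin{proof}
Denote the left-hand side by $t_s$, and put $t_{k+1}=0$.
For $0\leq i\leq k$,
\[
t_i-t_{i+1}
=q^{-k}\,\frac{(1-q^{k+i+d})-(1-q^{k-i})}{(q)_{k-i}(q)_{k+i+d}}
=\frac{q^{-i}-q^{i+d}}{(q)_{k-i}(q)_{k+i+d}}.
\]
Now sum over $i=s,\dots,k$.
\end{proof}

\section{The $q$-series identity for $T(2,2m)$}
We apply Lemma~\ref{telescope} with $s=0$ and $d=1$, and then apply it with $d=2$ to each resulting term.
This gives
\begin{equation}\label{expansion}
\frac{q^{-2k}}{(q)_k^2}
=\sum_{s=0}^k(q^{-s}-q^{s+1})\frac{q^{-k}}{(q)_{k-s}(q)_{k+s+1}}
=\sum_{i=0}^k\frac{c_i}{(q)_{k-i}(q)_{k+i+2}},
\end{equation}
where $c_i=(q^{-i}-q^{i+2})\sum_{s=0}^i(q^{-s}-q^{s+1})$.
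The last sum equals $(q^{-i}-q)(1+q+\dots+q^i)$, so
\begin{equation}\label{coefficient}
c_i=q^{-2i}\,\frac{(1-q^{i+1})^3(1+q^{i+1})}{1-q}.
\end{equation}

Next we insert~\eqref{expansion}, with $k=k_m$, into the $m$-fold sum and move the sum over $i$ to the outside.
This is allowed because the term indexed by $0\leq i\leq k_m\leq\dots\leq k_1$ lies in $q^{k_1^2}\mathbb{Z}[[q]]$, so only finitely many terms contribute to each power of $q$.
For fixed $i$, put $k_j=n_j+i$.
The differences $k_j-k_{j+1}$ become $n_j-n_{j+1}$, and
\[
k_j^2+2k_j=(i^2+2i)+n_j(n_j+2i+2).
\]
Therefore
\begin{align*}
&\sum_{0\leq k_m\leq\dots\leq k_1}
\frac{q^{-2k_m}q^{\sum_{j=1}^m(k_j^2+2k_j)}}{(q)_{k_m}^2(q)_{k_1-k_2}\cdots(q)_{k_{m-1}-k_m}}\\
&\quad=\sum_{i=0}^\infty c_i\,q^{m(i^2+2i)}
\sum_{0\leq n_m\leq\dots\leq n_1}
\frac{q^{\sum_{j=1}^m n_j(n_j+2i+2)}}{(q)_{n_1-n_2}\cdots(q)_{n_{m-1}-n_m}(q)_{n_m}(q)_{n_m+2i+2}}\\
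&\quad=\frac{1}{(q)_\infty}\sum_{i=0}^\infty c_i\,q^{m(i^2+2i)},
\end{align*}
by Lemma~\ref{durfee} with $d=2i+2$.
Multiplying by $(q)_\infty$ and using~\eqref{coefficient} completes the proof of Yuasa's identity.

\begin{THM}\label{main}
For every integer $m\geq1$, the following holds in $\mathbb{Z}[[q]]$:
\begin{multline*}
\sum_{i=0}^\infty q^{-2i}q^{m(i^2+2i)}\frac{(1-q^{i+1})^3(1+q^{i+1})}{1-q}\\
=(q)_\infty\sum_{0\leq k_m\leq\dots\leq k_1}
\frac{q^{-2k_m}q^{\sum_{j=1}^m(k_j^2+2k_j)}}{(q)_{k_m}^2(q)_{k_1-k_2}\cdots(q)_{k_{m-1}-k_m}}.
\end{multline*}
\end{THM}

\begin{thebibliography}{99}

\bibitem{Andrews74}
G.~E. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 4082--4085.

\bibitem{Andrews76}
G.~E. Andrews, \emph{The theory of partitions}, Encyclopedia of Mathematics and its Applications, vol.~2, Addison-Wesley, Reading, MA, 1976.

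\bibitem{Andrews79}
G.~E. Andrews, \emph{Partitions and Durfee dissection}, Amer. J. Math. \textbf{101} (1979), 735--742.

\bibitem{Andrews84}
G.~E. Andrews, \emph{Multiple series Rogers-Ramanujan type identities}, Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{ArmondDasbach}
C.~Armond and O.~T. Dasbach, \emph{Rogers-Ramanujan type identities and the head and tail of the colored Jones polynomial}, arXiv:1106.3948 (2011).

\bibitem{Bailey}
W.~N. Bailey, \emph{Identities of the Rogers-Ramanujan type}, Proc. London Math. Soc. (2) \textbf{50} (1948), 1--10.

\bibitem{DJK}
J.~Dousse, F.~Jouhet and I.~Konan, \emph{Bilateral Bailey lattices and Andrews-Gordon type identities}, SIGMA \textbf{21} (2025), Paper No.~032.

\bibitem{GNSSS}
S.~Gukov, S.~Nawata, I.~Saberi, M.~Sto\v{s}i\'c and P.~Su{\l}kowski, \emph{Sequencing BPS spectra}, arXiv:1512.07883 (2015).

\bibitem{GuoWang}
V.~J.~W. Guo and S.-D. Wang, \emph{Factors of sums and alternating sums of products of $q$-binomial coefficients and powers of $q$-integers}, arXiv:1705.06236 (2017).

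\bibitem{Hajij}
M.~Hajij, \emph{The tail of a quantum spin network}, Ramanujan J. \textbf{40} (2016), 135--176.

\bibitem{Lovejoy}
J.~Lovejoy, \emph{A Bailey lattice}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1507--1516.

\bibitem{YuasaBridge}
W.~Yuasa, \emph{The $\mathfrak{sl}_3$ colored Jones polynomials for $2$-bridge links}, arXiv:1609.07289 (2016).

\bibitem{YuasaTail}
W.~Yuasa, \emph{A $q$-series identity via the $\mathfrak{sl}_3$ colored Jones polynomials for the $(2,2m)$-torus link}, arXiv:1612.02144 (2016).

\end{thebibliography}
\end{document}
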